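# Canonical K-theory bases of Hamiltonian torus manifolds and the Poincaré duals of flow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pabiniak and Sabatini constructed a canonical basis of the equivariant K-theory of a symplectic toric manifold. They identified it geometrically when the moment map is index increasing. We extend their basis to all compact Hamiltonian torus manifolds with isolated fixed points, and we compute it in closed form for every toric manifold. We also identify it for two classes of non-toric projective manifolds: index increasing ones whose flow-ups have rational singularities, and Morse–Smale ones, with no condition on singularities. The second proof also removes the local product hypothesis from Koncki's comparison of motivic Chern classes with stable envelopes.

## 1. Introduction

### 1.1. Notation

Let $T$ be a compact torus and $R=R(T)$ its representation ring, spanned by the characters $e^w$. Throughout, $M$ is a compact connected symplectic $2n$-manifold with an effective Hamiltonian $T$-action and finite fixed set $V$. For $a\in K_T(M)$ and $q\in V$, let $a(q)\in R$ be the restriction to $q$.

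Let $W_q$ be the multiset of weights of $T_q^*M$. Fix an integral $\xi\in\mathfrak t$ on which no weight vanishes, and split $W_q=W_q^+\sqcup W_q^-$ by the sign of $w(\xi)$. Let $\mu$ be the $\xi$-component of the moment map. As in [PS], its sign is chosen so that $W_q^+$ corresponds to the descending directions. Put
$$\lambda_q=|W_q^+|,\qquad \varepsilon_q=\prod_{w\in W_q^+}(1-e^w),\qquad \varepsilon'_q=\prod_{w\in W_q^-}(1-e^w).$$
A *Kirwan class* at $p$ is a class $\nu_p$ with $\nu_p(p)=\varepsilon_p$ and $\nu_p(q)=0$ whenever $q\ne p$ and $\mu(q)\le\mu(p)$. Kirwan classes exist, and any family $(\nu_p)_{p\in V}$ of them is an $R$-basis of $K_T(M)$ ([GK, §2], [PS, §2]).

We call $M$ *projective* if it is a smooth projective variety with a Kähler form and the action extends algebraically to $T_{\mathbb C}$. Toric manifolds are projective. For projective $M$ the Białynicki-Birula cells
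$$C_p=\{x:\lim_{t\to0}\xi(t)x=p\},\qquad C^p=\{x:\lim_{t\to\infty}\xi(t)x=p\}$$
are equivariantly isomorphic to their tangent spaces at $p$, of dimensions $n-\lambda_p$ and $\lambda_p$. The *flow-up* $F_p=\overline{C_p}$ may be singular. We call $M$

* *index increasing* if $\lambda_q>\lambda_p$ for every fixed point $q\in F_p\setminus\{p\}$ and every $p$;
* *Morse–Smale* if every $C_p$ is transverse to every $C^q$.

In the Morse–Smale case each $F_p$ is a union of cells [BB, Theorem 5], so $M$ is index increasing.

Choose an equivariant projective resolution $f:Y\to F_p\subset M$ that is an isomorphism over $C_p$ and for which $D=Y\setminus f^{-1}(C_p)$ is a simple normal crossing divisor. Put
$$P_p=f_*[\mathcal O_Y],\qquad I_p=f_*[\mathcal O_Y(-D)].$$
These classes do not depend on the resolution. The class $P_p$ is the K-theoretic Poincaré dual of $F_p$; it equals $[\mathcal O_{F_p}]$ if $F_p$ has rational singularities. The class $I_p$ is the value at $y=0$ of the motivic Chern class ([BSY], [FRW], [AMSS])
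$$mC_y(C_p)=\sum_i y^if_*[\Omega^i_Y(\log D)(-D)].$$

### 1.2. Previous results

Guillemin and Kogan [GK] defined a local index at each fixed point, using the circle generated by $\xi$ or, more generally, a chosen circle at each point. They obtained a basis whose local indices are $\delta_{pq}$. They note that it differs from the basis of structure sheaves. As observed in [PS], no explicit connection between the two bases was given.

For toric $M$, Pabiniak and Sabatini [PS, Theorem 1.1] proved that there is a unique Kirwan class $\tau_p$ whose local index is $1$ on $F_p\cap V$ and $0$ elsewhere. They showed that $\tau_p=[\mathcal O_{F_p}]$ if $M$ is index increasing, and otherwise gave an inductive algorithm. Gonzales and Lowen [GL] recently showed that a toric manifold admits an index increasing $\xi$ only if its polytope is combinatorially a product of simplices. So the closed formula of [PS] applies only to those manifolds.

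Koncki [Ko], extending [FRW] and [AMSS], identified the classes $mC_y(C_p)$ with stable envelopes of $T^*M$. He assumes a *local product condition*: near each fixed point $q$, the cell decomposition is equivariantly a product along $C_q$. Flag varieties satisfy it.

### 1.3. Results

An *admissible system* is a family of vectors $\zeta_q\in\mathfrak t$, for $q\in V$, with $w(\zeta_q)>0$ on $W_q^+$ and $w(\zeta_q)\le0$ on $W_q^-$. One example is $\zeta_q=\xi$.

The *canonical system* takes $\zeta_q$ to be the unique minimizer of the positive definite form $\sum_{w\in W_q}w(\zeta)^2$ on the nonempty polyhedron
$$\{\zeta:\ w(\zeta)\ge1\text{ on }W_q^+,\quad w(\zeta)\le0\text{ on }W_q^-\}.$$
It depends only on the chamber of $\xi$.

At $q$, give $e^w$ the degree $w(\zeta_q)$, and put $d_q=\sum_{w\in W_q^+}w(\zeta_q)$. For an interval $J$, let $R_qJ$ be the span of the characters with degree in $J$. By Lemma 2.1 there is a unique $\operatorname{Ind}_q(a)\in R$ such that
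$$a(q)-\operatorname{Ind}_q(a)\,\varepsilon_q\in R_q(0,d_q].$$

**Theorem A.** *Fix an admissible system on $M$, which need not be toric or projective.*

1. *For each $p\in V$ there are unique classes $\theta_p,\beta_p\in K_T(M)$ with $\theta_p(p)=\beta_p(p)=\varepsilon_p$ and*
$$\theta_p(q)\in R_q[0,d_q),\qquad \beta_p(q)\in R_q(0,d_q]\qquad(q\ne p).$$
2. *Let $S_p=\{q:\theta_p(q)\ne0\}$. There is a unique class $\tau_p$ with $\operatorname{Ind}_q\tau_p=1$ for $q\in S_p$ and $\operatorname{Ind}_q\tau_p=0$ otherwise. It equals $\sum_{q\in S_p}\beta_q$.*
3. *Each of the three families is a basis of Kirwan classes. At the minimum $p$ of $\mu$, $\theta_p=\tau_p=1$.*

**Theorem B.** *Let $M$ be toric, with the canonical system and with no index increasing assumption. Then $\operatorname{Ind}_q$ is the local index of [PS] and $S_p=F_p\cap V$. Hence $\tau_p$ is the class of [PS]. Moreover*
$$\theta_p=[\mathcal O_{F_p}],\qquad \beta_p=[\mathcal O_{F_p}(-\partial F_p)],\qquad \tau_p=\sum_{r\in F_p\cap V}[\mathcal O_{F_r}(-\partial F_r)],$$
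*where $\partial F_r=F_r\setminus C_r$. One has $\tau_p=[\mathcal O_{F_p}]$ if and only if $F_q\subset F_p$ for all $q\in F_p\cap V$.*

Formula (3.2) below gives every restriction $\tau_p(q)$ directly from the polytope.

**Theorem C.** *Let $M$ be projective, with any admissible system.*

1. *If $M$ is index increasing and $F_p$ has rational singularities, then $S_p=F_p\cap V$ and $\tau_p=\theta_p=[\mathcal O_{F_p}]$.*
2. *If $M$ is Morse–Smale, then for every $p$, whatever the singularities of $F_p$,*
$$\theta_p=P_p,\qquad\beta_p=I_p,\qquad S_p=F_p\cap V,\qquad \tau_p=\sum_{q\in F_p\cap V}I_q=mC_0(F_p).$$

**What is new.** Theorems A and B together contain [PS, Theorem 1.1]. They remove its toric hypothesis and replace its algorithm by a formula.

The existence argument for Theorem A is the triangular one of [GK], and the classes $\beta_p$ are those of [GK]. The new ingredients in Theorem A are the canonical system and the classes $\theta_p$, whose supports replace the flow-ups. Half-open degree intervals are familiar from [HL] and [Ok].

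The main new results are Theorems B and C. In particular, they give the connection between local index bases and Poincaré duals that was missing in [GK]. The plan for C(2), combining a degree bound with a divisibility property, comes from [FRW]. The new step is to derive divisibility from transversality alone, with no homogeneity or local product structure. This also strengthens Koncki's theorem (Corollary 6.3). Section 7 shows that neither hypothesis of C(1) can be dropped.

## 2. The local index as a quotient

**Lemma 2.1.** *Let $J$ be $(0,d_q]$ or $[0,d_q)$. Then $R=\varepsilon_qR\oplus R_qJ$.*

*Proof.* If $\lambda_q=0$, then $\varepsilon_q=1$ and $J$ is empty. Otherwise $\varepsilon_q$ has lowest term $1$ and highest term $\pm e^{\sigma_q}$, where $\sigma_q=\sum_{w\in W_q^+}w$. All its other terms have degree strictly between $0$ and $d_q$.

Let $\eta=\min_{w\in W_q^+}w(\zeta_q)>0$. Modulo $\varepsilon_q$, a character of degree $k$ is an integer combination of characters with degrees in $[k-d_q,k-\eta]$. It is also a combination of characters with degrees in $[k+\eta,k+d_q]$. Apply the first reduction to characters above $J$ and the second to characters below $J$. Neither reduction jumps over $J$, so the process ends in $R_qJ$.

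Since $R$ is a domain, the highest and lowest degrees of a nonzero multiple of $\varepsilon_q$ differ by at least $d_q$. Such a multiple cannot lie in $R_qJ$. ∎

The definition of $\operatorname{Ind}_q$ immediately gives:
$$\text{if }a(q)\in R_q[0,d_q],\text{ then }\operatorname{Ind}_q(a)\text{ is the degree zero part of }a(q).\tag{2.1}$$

**Proof of Theorem A.** Choose Kirwan classes $\nu_r$ and write $a=\sum c_r\nu_r$. The map $\operatorname{Ind}_q$ is additive, so
$$\operatorname{Ind}_q(a)=c_q+\sum_{\mu(r)<\mu(q)}\operatorname{Ind}_q(c_r\nu_r).$$
This system is triangular, so $a\mapsto(\operatorname{Ind}_qa)_{q\in V}$ is an additive bijection $K_T(M)\to R^V$.

Let $\beta_p$ be the class with indices $\delta_{pq}$. It has $c_p=1$, and $c_q=0$ for all other $q$ with $\mu(q)\le\mu(p)$. So it is a Kirwan class satisfying (1). Conversely, the conditions in (1) force these indices. The same argument with the interval $[0,d_q)$ gives $\theta_p$.

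Part (2) follows from additivity and bijectivity. We have $p\in S_p$, and $\mu(q)>\mu(p)$ for the other points $q\in S_p$. So $\tau_p$ is also a Kirwan class.

If $p$ is the minimum, then $d_q>0$ for all $q\neq p$. Hence $\theta_p=1$ and $S_p=V$. Then $\tau_p=1$ by (2.1). ∎

**Remark 2.2.** For $\zeta_q=\xi$, the map $\operatorname{Ind}_q$ is the local index of [GK], up to the sign convention for weights. Their index is computed on the weighted projective space with weights $1$ and $w(\xi)$, $w\in W_q^+$. It sends $Q\varepsilon_q$ to $Q$. A character of degree $k$ becomes a twist of $\mathcal O(-k)$, which has no cohomology for $0<k\le d_q$. By Lemma 2.1 these two properties determine it.

For nonzero $g\in R[y]$, let $\deg^+g$ and $\deg^-g$ be its highest and lowest degrees, with $y$ in degree $0$. Both are additive on products, so they extend to fractions. Put $\deg^\pm0=\mp\infty$. Call a fraction $g$ *small* if
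$$\deg^-g\ge0\quad\text{and}\quad\deg^+g<0.$$
Sums and products of small fractions are small. A small element of $R[y]$ is zero. For $g\in R[y]$, the fraction $g/\varepsilon_q$ is small exactly when all coefficients of $g$ lie in $R_q[0,d_q)$.

The rigidity argument of [Ok] now identifies the dual of the Guillemin–Kogan basis.

**Proposition 2.3.** *Use the system $\zeta_q=\xi$. Let $\beta_r^{\rm op}$ be defined as $\beta_r$, with $-\xi$ in place of $\xi$. Then the equivariant index of $\theta_p\beta_r^{\rm op}$ is $\delta_{pr}$.*

*Proof.* By localization the index is
$$\sum_q\frac{\theta_p(q)}{\varepsilon_q}\cdot\frac{\beta_r^{\rm op}(q)}{\varepsilon'_q}.$$
Grade by $\xi$. The first factor is $1$ for $q=p$ and small otherwise. The second is $1$ for $q=r$ and small otherwise. So the index minus $\delta_{pr}$ is a small element of $R$, hence zero. ∎

## 3. Toric manifolds: proof of Theorem B

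The weights at $q$ form a lattice basis. So the canonical $\zeta_q$ equals $1$ on $W_q^+$ and $0$ on $W_q^-$, and $d_q=\lambda_q$.

**The local indices agree.** Put $m=\lambda_q$. Number the weights so that $W_q^+=\{w_1,\dots,w_m\}$, and write $x_j=e^{w_j}$ and $a(q)=g(x_1,\dots,x_n)$. The local index of [PS, §2.4] is the value at $x_0=1$ of
$$\sum_{i=0}^m\frac{g(x_1/x_i,\dots,x_m/x_i,x_{m+1},\dots,x_n)}{\prod_{0\le j\le m,\ j\ne i}(1-x_j/x_i)}.$$
Here $x_0$ is the character of $-w_0$ in their notation.

If $g=Q\varepsilon_q$, only the term $i=0$ survives, and the value is $Q$. If $g$ is a character of degree $k$, the sum is
$$g\sum_{i=0}^m\frac{x_i^{m-k}}{\prod_{j\ne i}(x_i-x_j)}.$$
This vanishes for $1\le k\le m$, by Lagrange interpolation. By Lemma 2.1 the index of [PS] equals $\operatorname{Ind}_q$.

**The classes.** Let $E_i$ be the toric divisors, and put $L_i=[\mathcal O(-E_i)]$ and $A(q)=\{i:q\in E_i\}$. Then $L_i(q)=e^{w_{i,q}}$ for $i\in A(q)$, where the $w_{i,q}$ run through $W_q$. For $i\notin A(q)$ we have $L_i(q)=1$.

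Put $B(q)=\{i\in A(q):w_{i,q}\in W_q^+\}$. Then $F_p=\bigcap_{i\in B(p)}E_i$, and $\partial F_p$ is cut out on $F_p$ by $\sum_{i\notin A(p)}E_i$. Therefore
$$[\mathcal O_{F_p}]=\prod_{i\in B(p)}(1-L_i),\qquad[\mathcal O_{F_p}(-\partial F_p)]=\prod_{i\in B(p)}(1-L_i)\prod_{i\notin A(p)}L_i.\tag{3.1}$$
Both classes restrict to $\varepsilon_p$ at $p$ and to $0$ outside $F_p$.

Let $q\in F_p\cap V$ with $q\ne p$. Since $\mu(q)>\mu(p)$, we have $p\notin F_q$, that is, $B(q)\not\subset A(p)$. Put
$$s=|B(q)\setminus A(p)|\ge1,\qquad b=|B(q)\cap B(p)|.$$
These count disjoint subsets of $B(q)$, so $s+b\le d_q$. At $q$, the first class in (3.1) has degrees in $[0,b]\subset[0,d_q)$. The second has degrees in $[s,s+b]\subset(0,d_q]$. By Theorem A they are $\theta_p$ and $\beta_p$.

Formula (3.1) also shows that $S_p=F_p\cap V$. The formula for $\tau_p$ follows. Its restrictions are
$$\tau_p(q)=\sum_{\substack{r\in F_p\cap V\\ q\in F_r}}\ \prod_{i\in B(r)}(1-e^{w_{i,q}})\prod_{i\in A(q)\setminus A(r)}e^{w_{i,q}}.\tag{3.2}$$

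Finally, for $q\in F_p\cap V$, (2.1) gives
$$\operatorname{Ind}_q[\mathcal O_{F_p}]=\prod_{i\in B(p)\setminus B(q)}(1-e^{w_{i,q}}).$$
This equals $1$ exactly when $B(p)\subset B(q)$, that is, when $F_q\subset F_p$. ∎

## 4. A degree estimate

From now on $M$ is projective. Fix $p$ and a resolution $(Y,D,f)$ as in §1.1, and put $d=\dim Y=n-\lambda_p$. Define
$$H_p(y)=\sum_{i=0}^dy^i\,f_*[\Omega_Y^i(\log D)]\in K_T(M)[y].$$
Write $H_{p,q}(y)\in R[y]$ for its restriction to $q$. The constant coefficient of $H_p$ is $P_p$, and the coefficient of $y^d$ is $f_*[\omega_Y(D)]$. Since $f$ is a closed embedding over a neighbourhood of $p$,
$$P_p(p)=I_p(p)=\varepsilon_p.$$

The next lemma is a variant of the Newton polytope estimates in [FRW] and [Ko]. It needs no transversality.

**Lemma 4.1.** *For $q\ne p$, the fraction $H_{p,q}(y)/(\varepsilon_q\varepsilon'_q)$ is small for the grading by $\zeta=\zeta_q$.*

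*Proof.* By localization [CG, Theorem 5.11.7], the fraction equals
$$\sum_Z\chi\left(Z,\ \frac{\lambda_y(\Omega^1_Y(\log D)|_Z)}{\lambda_{-1}(N_Z^*)}\right).\tag{4.1}$$
The sum is over the components $Z$ of $Y^T$ in $f^{-1}(q)$, and $\lambda_y=\sum_i y^i\Lambda^i$. We show that each term is small.

At a point of $Z$, choose local coordinates $z_1,\dots,z_d$ that are $T$-eigenfunctions, with weights $v_1,\dots,v_d$, and such that $D=\{z_1\cdots z_k=0\}$. The weights of $N_Z^*$ are the nonzero $v_j$. The weights of $\Omega_Y^1(\log D)|_Z$ are $v_{k+1},\dots,v_d$ and $k$ zeros. So the degrees in the numerator lie between
$$\sum_{j>k}\min(v_j(\zeta),0)\quad\text{and}\quad\sum_{j>k}\max(v_j(\zeta),0).$$

By the splitting principle, the denominator is a product of factors $1-e^v\ell$. Here $\ell$ is a nonequivariant line bundle, so $\ell-1$ is nilpotent. In the finite expansion
$$\frac1{1-e^v\ell}=\sum_{i\ge0}\frac{e^{iv}}{(1-e^v)^{i+1}}(\ell-1)^i,$$
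every coefficient has $\deg^+\le-\max(v(\zeta),0)$ and $\deg^-\ge-\min(v(\zeta),0)$. Hence the term of $Z$ in (4.1) satisfies
$$\deg^-\ge0,\qquad\deg^+\le-\sum_{j\le k}\max(v_j(\zeta),0).$$

It remains to find $j\le k$ with $v_j(\zeta)>0$. Suppose there is none. Then the germ
$$Y'=\{z_j=0\text{ whenever }v_j(\zeta)>0\}$$
is not contained in $D$. Near $q$, the cell $C_q$ is cut out by eigenfunctions with weights in $W_q^+$. Their pullbacks to $Y$ are power series whose monomials all have positive degree, so they vanish on $Y'$. Thus $f$ maps $Y'\setminus D$ into $C_p\cap C_q=\varnothing$, a contradiction. ∎

Admissibility gives $\deg^+\varepsilon_q'=0$. So Lemma 4.1 implies
$$\deg^+P_p(q)<d_q\qquad(q\ne p).\tag{4.2}$$

## 5. The index increasing case

**Lemma 5.1.** *Let $M$ be index increasing and $q\in F_p\cap V$. Then $\dim(F_p\cap C^q)\le\lambda_q-\lambda_p$, so the intersection is proper. Moreover $P_p(q)\ne0$.*

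*Proof.* Let $Z\subset C^q$ be irreducible, closed and $T$-stable, so that $q\in Z$. Let $C_a$ be the cell containing the generic point of $Z$. We prove $\dim Z\le\lambda_q-\lambda_a$ by induction on $\dim Z$.

If $a=q$, then $Z=\{q\}$. Otherwise $Z\cap C_a$ is an affine open subset of $Z$ that misses $q$. Its complement is therefore nonempty and of pure codimension one. Let $Z'$ be a component of the complement, with generic point in $C_{a'}$. Then $a'\in F_a\setminus\{a\}$, so
$$\dim Z=\dim Z'+1\le\lambda_q-\lambda_{a'}+1\le\lambda_q-\lambda_a.$$
If $Z$ is a component of $F_p\cap C^q$, then $a\in F_p$, so $\lambda_a\ge\lambda_p$. This proves the dimension bound.

By Riemann–Roch, the equivariant Chern character of $P_p$ is the class $[F_p]$ plus terms of higher degree. Since the intersection is proper, $[F_p]|_{C^q}$ is the class of a nonzero effective invariant cycle in the vector space $C^q$. Its restriction to $q$ is a nonempty sum of products of $\lambda_p$ weights of $C^q$ [MS, Theorem 8.53]. These weights all have the same sign on $\xi$, so the sum is nonzero. ∎

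**Proof of Theorem C(1).** Since $F_p$ has rational singularities, it is Cohen–Macaulay and $P_p=[\mathcal O_{F_p}]$. This class vanishes at the fixed points outside $F_p$.

Let $q\in F_p\cap V$ with $q\ne p$. By Lemma 5.1, local equations of $C^q$ form a regular sequence on $\mathcal O_{F_p}$. So $P_p|_{C^q}$ is the class of the structure sheaf of the scheme $F_p\cap C^q$, and
$$P_p(q)=\varepsilon_q\cdot\operatorname{char}\mathbb C[F_p\cap C^q].$$
This coordinate ring is generated in positive degrees. Hence $P_p(q)$ is $1$ plus terms of positive degree. Together with (4.2), this gives $P_p(q)\in R_q[0,d_q)$.

Therefore $\theta_p=P_p$ and $S_p=F_p\cap V$. By (2.1), $\operatorname{Ind}_qP_p=1$ for all $q\in S_p$. So $\tau_p=P_p$. ∎

## 6. The Morse–Smale case

### 6.1. The microsupport of a cell

Let $G=\mathbb Q_{C_p}$ be the constant sheaf on $C_p$, extended by zero. Let $\Lambda=SS(G)\subset T^*M$ be its microsupport, a closed conic set. We use two standard estimates.

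* If $\Omega$ is an open set whose smooth boundary is noncharacteristic for $G$, then $SS(G\otimes\mathbb Q_\Omega)\subset SS(G)+SS(\mathbb Q_\Omega)$ [KS, Proposition 5.4.14].
* For a sequence of sheaves, $SS(\varinjlim G_k)\subset\overline{\bigcup_k SS(G_k)}$ ([KS, Exercise V.7]; see [GV, Proposition 3.4]).

The proof below uses the contraction of covectors along the flow. For the conormal bundles themselves this mechanism appears in [DR].

**Proposition 6.1.** *If $M$ is Morse–Smale, then $\Lambda\subset\bigcup_qT^*_{C_q}M$.*

*Proof.* The sheaf $G$, and hence $\Lambda$, is invariant under the flow $\phi_s=\xi(e^s)$. We prove $\Lambda|_{C_q}\subset T^*_{C_q}M$ by induction on $\mu(q)$. This is clear if $q=p$ or if $C_q$ is open, so assume neither holds. By invariance it suffices to work near $q$.

Choose linearizing coordinates $(x,z)\in\mathbb C^{n-\lambda_q}\times\mathbb C^{\lambda_q}$, defined for $|x|,|z|<2$, in which
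$$\phi_s(x,z)=(e^{sA}x,e^{-sB}z).$$
Here $A$ and $B$ are diagonal with positive integer entries. The sets $\{z=0\}$ and $\{x=0\}$ are open in $C_q$ and $C^q$ respectively. Write real covectors as $(a,b)$. When $|z|=1$, let $b^{\rm tan}$ be the restriction of $b$ to the tangent space of the unit sphere.

*Step 1: an estimate on $|z|=1$.* The sphere $\Sigma=\{x=0,\ |z|=1\}$ meets only cells $C_r$ with $\mu(r)<\mu(q)$. It is transverse to each of them. Indeed, $C_r$ is transverse to $C^q$, and the flow vector is tangent to $C_r$ and spans a complement of $T\Sigma$ in $TC^q$.

By induction, no nonzero covector of $\Lambda$ over $\Sigma$ has $b^{\rm tan}=0$. By compactness there are $0<\delta<1$ and $c>0$ such that
$$|(a,b)|\le c\,|b^{\rm tan}|\quad\text{for all covectors of }\Lambda\text{ over }\{|x|<\delta,\ |z|=1\}.$$
In particular this hypersurface is noncharacteristic for $G$.

Put $G'=G\otimes\mathbb Q_{\{|z|>1\}}$. Adding a multiple of $d|z|^2$ to a covector changes neither $a$ nor $b^{\rm tan}$. So the first standard estimate gives
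$$|a|\le c|b|\quad\text{on }SS(G)\cup SS(G')\text{ over }\{|x|<\delta,\ |z|=1\}.\tag{6.1}$$

*Step 2: transport by the flow.* Let $O=\{|x|<\delta,\ |z|<1\}$. For $0<|z|<1$ define $s(z)>0$ by $|e^{s(z)B}z|=1$, and put $s(0)=\infty$. The function $e^{-2s(z)}$ is continuous. On $O$ set
$$G_k=G\otimes\mathbb Q_{\{s(z)<k\}},\qquad k=1,2,\dots$$
Each $G_k$ vanishes near $\{z=0\}$. Since $G$ vanishes on $\{z=0\}$, we have $G|_O=\varinjlim G_k$.

Take $(x,z)\in O$ with $z\ne0$, and put $s=s(z)$. The map $\phi_{-s}$ carries this point into the hypersurface of (6.1). It identifies the germ of $G_k$ with that of $G$, $G'$ or $0$, according as $s<k$, $s=k$ or $s>k$. It carries a covector $(a,b)$ to $(e^{sA}a,e^{-sB}b)$. Hence, for all $k$,
$$SS(G_k)\subset\{\,|a|\le c\,e^{-2s(z)}|b|\,\}.$$
The set on the right is closed in $T^*O$ and independent of $k$. By the second standard estimate it contains $SS(G|_O)$. Over $\{z=0\}$ it is $\{a=0\}$, the conormal bundle of $C_q$. ∎

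### 6.2. Divisibility

We use the following results on $\mathcal D$-modules.

1. The right $\mathcal D_Y$-module $\omega_Y(*D)$ underlies a mixed Hodge module. With its Hodge filtration, it has the filtered resolution $(\Omega_Y^\bullet(\log D)\otimes\mathcal D_Y)[d]$ ([Sa]; see [MP, §3]).
2. The filtered direct image of a mixed Hodge module under a projective morphism is strict [Sa, Theorem 2.14]. That is, taking the associated graded commutes with taking its cohomology modules.
3. The characteristic variety of a holonomic module is the microsupport of its de Rham complex [KS, §11.3].

**Proposition 6.2.** *If $M$ is Morse–Smale, then $\prod_{w\in W_q^-}(1+ye^w)$ divides $H_{p,q}(y)$ in $R[y]$.*

*Proof.* Consider the Koszul complex $\mathcal K$ on $Y$ with terms
$$\mathcal K^i=\Omega_Y^i(\log D)\otimes f^*\operatorname{Sym}T_M$$
and differential induced by $f^*\Omega^1_M\to\Omega^1_Y(\log D)$. Place $\Omega_Y^i(\log D)\otimes f^*\operatorname{Sym}^kT_M$ in internal degree $k-i$. The sheaves $\mathcal N^j=R^jf_*\mathcal K$ are then graded, $T$-equivariant, coherent $\operatorname{Sym}T_M$-modules. We view them as coherent sheaves on $T^*M$.

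By (1), $Rf_*\mathcal K[d]$ is the associated graded of the filtered direct image $f_+\omega_Y(*D)$. By (2),
$$\mathcal N^j\cong\operatorname{gr}^F\mathcal H^{j-d}f_+\omega_Y(*D).$$
Let $\iota:C_p\to M$ be the inclusion. Up to shift, the de Rham complex of $f_+\omega_Y(*D)$ is $R\iota_*\mathbb C$, which is the Verdier dual of $G\otimes\mathbb C$. Duality preserves the microsupport of a complex constructible sheaf. So (3) gives
$$\operatorname{supp}\mathcal N^j\subset\Lambda.\tag{6.2}$$

The modules $N^{j,l}=\operatorname{Tor}_l^{\mathcal O_{M,q}}(\mathcal N^j_q,\mathbb C)$ are finitely generated over $\operatorname{Sym}T_qM$. By (6.2) and Proposition 6.1, they are supported on $(T_qC_q)^\perp\subset T_q^*M$. So they are killed by a power of the ideal generated by $T_qC_q$. They are therefore finitely generated over $\operatorname{Sym}T_qC^q$.

Record the internal degree by a variable $u$. The weights of $T_qC^q$ are the $-w$ with $w\in W_q^+$. By the Hilbert syzygy theorem,
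$$\sum_{j,l}(-1)^{j+l}\operatorname{char}N^{j,l}=\frac{g(u)}{\prod_{w\in W_q^+}(1-ue^{-w})}\qquad\text{for some }g\in R[u^{\pm1}].$$
We can also compute this sum from the terms of $\mathcal K$, one internal degree at a time. The projection formula gives
$$\frac{H_{p,q}(-1/u)}{\prod_{w\in W_q}(1-ue^{-w})}.$$
Hence $\prod_{w\in W_q^-}(1-ue^{-w})$ divides $H_{p,q}(-1/u)$.

Setting $u=-1/y$ gives the asserted divisibility in $R[y^{\pm1}]$. The divisor has constant term $1$ in $y$, so the quotient lies in $R[y]$. ∎

### 6.3. Proof of Theorem C(2)

Let $q\ne p$. By Proposition 6.2,
$$H_{p,q}(y)=Q(y)\prod_{w\in W_q^-}(1+ye^w),\qquad Q\in R[y].$$
The product has the same $\deg^+$ and $\deg^-$ as $\varepsilon'_q$. So $Q/\varepsilon_q$ is small, by Lemma 4.1. Thus every coefficient of $Q$ lies in $R_q[0,d_q)$.

The constant coefficient gives $P_p(q)=Q(0)\in R_q[0,d_q)$. Hence $\theta_p=P_p$.

Put $\sigma'_q=\sum_{w\in W_q^-}w$. Since $H_{p,q}$ has degree at most $d$ in $y$, its coefficient of $y^d$ is
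$$f_*[\omega_Y(D)](q)=e^{\sigma_q'}\,b,$$
where $b$ is a coefficient of $Q$ or zero. Let a bar denote the involution $e^w\mapsto e^{-w}$. Grothendieck duality gives
$$\overline{I_p(q)}\;e^{\sigma_q+\sigma'_q}=(-1)^{n-d}f_*[\omega_Y(D)](q).$$
Therefore $I_p(q)=\pm e^{\sigma_q}\,\overline b\in R_q(0,d_q]$. Hence $\beta_p=I_p$.

The class $P_p$ vanishes outside $F_p$, so Lemma 5.1 gives $S_p=F_p\cap V$. By Theorem A, $\tau_p=\sum_{q\in F_p\cap V}I_q$. The variety $F_p$ is the disjoint union of the cells $C_q$ with $q\in F_p\cap V$. So this sum is $mC_0(F_p)$, by additivity of motivic Chern classes. ∎

### 6.4. Stable envelopes

Koncki [Ko] defines K-theoretic stable envelopes of $T^*M$ under the condition
$$(\star)\qquad\bigcup_qT^*_{C_q}M\ \text{ is closed}.$$
Let $h$ be the character that scales the cotangent fibres. Take the trivial slope and the polarization $TM$, with his normalization. He shows that $h^{-\dim C_p}mC_{-h}(C_p)$ always satisfies the normalization and Newton polytope axioms.

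The remaining axiom asks that the class be supported on the union of the $T^*_{C_q}M$ over those $q$ that lie above $p$ in the closure order, including $q=p$. He proves it under the local product condition.

**Corollary 6.3.** *Under $(\star)$ alone, $h^{-\dim C_p}mC_{-h}(C_p)$ is the stable envelope of $p$.*

*Proof.* First, $(\star)$ implies that $M$ is Morse–Smale. Suppose a nonzero covector is conormal to both $C_r$ and $C^q$. Flow it towards $q$, rescale it to unit length, and take a limit point. The limit is conormal to $C^q$ at $q$. By $(\star)$ it is also conormal to $C_q$. So it is zero, a contradiction.

By (6.2) and Proposition 6.1, the complex $Rf_*\mathcal K$ on $T^*M$ is supported on $\bigcup_{q\in F_p\cap V}T^*_{C_q}M$. So is its derived dual.

The class of $Rf_*\mathcal K$ in $K_{T\times\mathbb C^*}(T^*M)=K_T(M)[h^{\pm1}]$ is $H_p(-h)$. We have
$$\Omega_Y^i(\log D)^\vee\otimes\omega_Y\cong\Omega_Y^{d-i}(\log D)(-D).$$
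So, by Grothendieck duality, the derived dual has class $\pm[\omega_M]^{-1}h^{-d}mC_{-h}(C_p)$. Multiplying by a line bundle preserves supports, which proves the remaining axiom. ∎

## 7. The hypotheses of Theorem C

In these examples $T=S^1$ and $R=\mathbb Z[t^{\pm1}]$. All admissible systems then give the same bases.

**Example 7.1 (some hypothesis is necessary).** Consider the toric surfaces of the rectangle $[0,1]\times[0,2]$ and of the trapezoid with vertices $(0,0),(3,0),(1,1),(0,1)$. Restrict both actions to the circle $\xi=(1,1)$.

Both circle actions have all weights $\pm1$ and four fixed points, at levels $0,1,2,3$. By Karshon's classification [Ka], they are equivariantly symplectomorphic. The flow-up from level $1$ is a smooth curve in both. It ends at level $3$ in the first surface and at level $2$ in the second.

So no basis determined by the Hamiltonian action and $\xi$ can equal $(P_p)$ for every invariant Kähler structure. In particular, C(1) fails without the index increasing hypothesis, even for smooth flow-ups.

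**Example 7.2 (index increasing is not enough).** Let
$$M=\{x_0^4y_0+x_1^4y_1+x_2^4y_2=0\}\subset\mathbb P^2\times\mathbb P^2,$$
with $t$ scaling $x_i$ by $t^i$ and $y_i$ by $t^{-4i}$. Raising the $x_i$ to the fourth power gives a finite equivariant map onto the flag variety, and this map is bijective on fixed points. So the cells of $M$ are the preimages of the Schubert cells, and $M$ is index increasing.

The surface $\{y_2=0\}$ is a flow-up $F_p$. At $q=([0:0:1],[0:1:0])$, the coordinates
$$u_0=x_0/x_2,\qquad u_1=x_1/x_2,\qquad s=y_0/y_1$$
have cotangent weights $2,1,-4$, so $d_q=3$. Locally $F_p=\{su_0^4+u_1^4=0\}$. Its normalization is smooth, with coordinates $u_0$ and $u_1/u_0$. Hence
$$[\mathcal O_{F_p}](q)=1-t^4,\qquad P_p(q)=\frac{(1-t)(1-t^{-4})}{1-t^{-1}}=t^{-3}-t.$$
Both $\theta_p(q)$ and $\tau_p(q)$ have degrees in $[0,3]$. So neither $\theta_p$ nor $\tau_p$ equals $P_p$ or $[\mathcal O_{F_p}]$.

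**Example 7.3 (C(2) goes beyond C(1)).** The quintic del Pezzo threefold [MU] is cut out in $\mathbb P^6$ by
$$a_0a_4-4a_1a_3+3a_2^2,\qquad a_0a_5-3a_1a_4+2a_2a_3,\qquad a_0a_6-9a_2a_4+8a_3^2,$$
$$a_1a_6-3a_2a_5+2a_3a_4,\qquad a_2a_6-4a_3a_5+3a_4^2.$$
Let $t$ scale $a_i$ by $t^i$. The fixed points are the coordinate points numbered $0,1,5,6$. Let $p$ and $q$ be the two middle ones. Then $F_p=\{a_0=0\}$.

The cell $C^q=\{a_6=0,\ a_5=1\}$ has coordinates $a_4$ and $a_1$, of weights $1$ and $4$. On this cell,
$$a_0=\tfrac34\,a_4(4a_1-a_4^4).$$
This equation is nonsingular away from the origin, so $C_p$ is transverse to $C^q$. Transversality is automatic for all other pairs of cells. Thus $M$ is Morse–Smale.

The class $[\mathcal O_{F_p}]$ is a Kirwan class with value $1-t^5$ at $q$. No fixed point lies between $p$ and $q$. So we obtain $\tau_p(q)$ and $\theta_p(q)$ by adjusting this value by multiples of $\varepsilon_q=(1-t)(1-t^4)$:
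$$\tau_p(q)=1-t^5,\qquad\theta_p(q)=2-t-t^4.$$
Hence $\tau_p\ne\theta_p$. By C(1), the singularities of $F_p$ are not rational. Theorem C(2) nevertheless identifies both classes.
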